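\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Optimal access time of an adaptive random walk on the Web graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a random walk that prefers nodes of large in-degree
reaches the hubs of Tadi\'c's directed Web graph with $N$ nodes and rewiring
parameter $\beta>1$. The adaptive walker either stops within a bounded number
of steps or arrives after $\ln\ln N/\ln\beta+O(1)$ steps. Up to the $O(1)$ term
this is the length of the shortest path. The law holds for every preference
$(\alpha+q_{in})^\theta$ with $\theta>\alpha=1/(1+\beta)$. For
$0\le\theta\le\alpha$, which includes the naive walk, a walker arrives with
probability $N^{-\chi+o(1)}$, and we find $\chi$ exactly. For $\beta\le1$ a
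typical node has no doubly logarithmic route to the hubs. All three results are
proved.
\end{abstract}
\maketitle

Much of the traffic on a large network passes through a handful of hubs. On the
Web, where links are directed and both degrees have power-law distributions
\cite{WWW}, an agent that follows links sees only its current page and the pages
to which that page points. How many moves does it need to find a hub, and how
much does it lose by having no map? Growth models with separate preference rules
for the sources and the targets of links \cite{BT,directed} make these questions
precise.

Tadi\'c \cite{source} proposed an adaptive random walk, which favors links to
nodes of large in-degree. In her simulations on $10^4$ nodes it reached nodes of
large out-degree in 2--20 steps, against 200--600 for the naive walk. She later
found that the advantage fades as rewiring is reduced \cite{followup}. Other work
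deals mainly with undirected graphs. There, degree-guided search has been studied
by mean-field and numerical methods \cite{Adamic,FF}, and a degree-biased walk
provably finds the high-degree nodes of a preferential attachment graph within a
sublinear power of $N$ steps \cite{CRS}. Specially designed local algorithms
find its oldest node in $O(\ln^4N)$ steps \cite{Borgs} and, for a large enough
mean degree, in $O(\omega_N\ln N)$ steps for any $\omega_N\to\infty$ \cite{FP}.
Paths of length $O(\ln\ln N)$ are known to exist when the degrees have infinite
variance \cite{small}, and greedy routing finds such paths in spatial models
\cite{greedy}. These results concern other graphs and mostly other algorithms.
To our knowledge the dependence on $N$ of the access time in
Ref.~\cite{source} has remained undetermined.

In this work we determine it up to a bounded additive term, throughout the range
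of parameters estimated for the Web. We show that the walker, although it moves
at random and has no memory, loses only a bounded number of steps against a
router that knows the entire graph. We also locate the thresholds in bias and in
rewiring at which this behavior ends, and compute the exact cost of a weaker
bias.

We use the growth rules of Refs.~\cite{BT,source} with one link per step, in the
following precise form. Fix $0<\alpha<1$ and put
\begin{equation}
a=\frac{1-\alpha}{1+\alpha},\qquad b=\frac1{1+\alpha},\qquad
\gamma=1-b=b-a,\qquad \beta=\frac a\gamma=\frac{1-\alpha}{\alpha}.
\end{equation}
Start from node 1 with a loop. At step $t=2,\dots,N$ add node $t$ and link $t$,
which runs from a source $S_t$ to a target $T_t$. Given the past, these are
independent, $S_t=t$ with probability $\alpha$, and for $v,k<t$
\begin{equation}
\P(S_t=v)=a\,\frac{\alpha+q_{out}(v,t-1)}{t-1},\qquad
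\P(T_t=k)=b\,\frac{\alpha+q_{in}(k,t-1)}{t-1}.
\label{rule}
\end{equation}
The sequences $(S_t)$ and $(T_t)$ are thus independent. At the end erase the
initial loop, keep multiple links, and write $D_v$ and $q_v$ for the out- and
in-degree of $v$. The estimate for the Web is $\alpha=0.22\pm0.1$ \cite{BT}. It
lies inside the range $\beta>1$, in which $\gamma<1/3<a$.

The walk $X_0,X_1,\dots$ starts at a uniformly random node of the finished graph.
It leaves each node along one of the outgoing links, a link with target $k$
being chosen with probability proportional to
\begin{equation}
w_k=(\alpha+q_k)^\theta ,\qquad \theta\ge0 .
\end{equation}
It stops at a \emph{dead end}, a node with $D_v=0$. The adaptive walk of
Ref.~\cite{source} has $\theta=1$ and the naive walk has $\theta=0$. The hub $h$
may be the node of largest in-degree (the dominant attractor), the node of
largest out-degree (the dominant promoter), or node 1, with ties broken by age.
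The access time $H\le\infty$ is the number of moves up to the first visit to $h$,
and $\dist$ denotes directed distance. Probabilities refer to both graph and walk
unless stated otherwise, and ``whp'' means with probability tending to one as
$N\to\infty$.

\emph{Theorem 1.} Let $\beta>1$ and $\theta>\alpha$. For every $\varepsilon>0$
there is a constant $J$ such that for all large $N$, with probability at least
$1-\varepsilon$, either the walk stops within $J$ steps or
\begin{equation}
\frac{\ln\ln N}{\ln\beta}-J\;\le\;\dist(X_0,h)\;\le\;H\;\le\;
\frac{\ln\ln N}{\ln\beta}+J .
\label{main}
\end{equation}
The probability that $H<\infty$ stays bounded away from 0 and 1. For some
$\delta>0$, a walker that has reached $h$ whp survives another $N^\delta$ steps.

\emph{Theorem 2.} Let $\beta>1$ and $0\le\theta\le\alpha$, and let $\pi_N$ be the
probability that $H<\infty$, given the graph. Then, in probability,
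\begin{equation}
-\frac{\ln\pi_N}{\ln N}\longrightarrow
\chi=\frac{(1-\alpha)(\alpha-\theta)}{(1+\alpha)(1-\alpha-\theta)} .
\label{chi}
\end{equation}

\emph{Theorem 3.} If $\beta\le1$, then whp
$\dist(X_0,h)\ge(a/9)\ln N/\ln\ln N$.

The difficulty is that each move depends on final in-degrees, and hence on links
that the walker will meet later. We therefore condition on the
\emph{environment}, which consists of all sources $S_t$ and all final in-degrees
$q_k$. It determines the weights, the hub, and the set $O_v$ of links leaving
each node $v$, but not which link enters which node. Put
\begin{equation}
z_k=\frac Nk,\qquad m_k=\frac{q_k}{N-k},\qquad
\Lambda_v=\sum_{t\in O_v}z_t^\gamma,\qquad g_v=\frac{\Lambda_v}{D_v},\qquad
\kappa=\theta b-\gamma=b(\theta-\alpha),
\end{equation}
with $m_N=0$, and $g_v=0$ at dead ends. The quantity $\Lambda_v\ge D_v$ is an
out-degree in which early links count more. Below, $N$ is large, $c,C$ are
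positive constants that depend neither on $N$ nor on the history of the walk, and
$\asymp$ means equality up to such constants. We use Chernoff's bounds for sums
of successively revealed variables in $[0,1]$. If the conditional means always
add up to at most $\mu$, the sum exceeds $2\mu$ with probability at most
$e^{-\mu/3}$. If they always add up to at least $\mu$, it is below $\mu/2$ with
probability at most $e^{-\mu/8}$.

We begin with the degrees, using standard martingales \cite{Mori}. Let $\omega$
be $\alpha$ plus the current in-degree of a node, and
$f_p(\omega)=\Gamma(\omega+p)/\Gamma(\omega)$. Since
$f_p(\omega+1)=(1+p/\omega)f_p(\omega)$, step $t+1$ multiplies the mean of
$f_p(\omega)$ by $1+pb/t$. The same holds for out-degrees with $a$ in place of
$b$. Hence
\begin{equation}
\E(\alpha+q_k)^p\le Cz_k^{bp},\qquad \E(\alpha+D_k)^p\le Cz_k^{ap}
\qquad(p>-\alpha).
\label{M1}
\end{equation}
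For the product of $f_p(\omega)$ over two nodes the factor is
$1+2pb/t\le(1+pb/t)^2$, so the final values at different nodes are nonpositively
correlated. For $k>N/2$ and integer $p\ge1$, the inequality
$q^p\le f_p(\alpha+q)-f_p(\alpha)$ gives $\E q_k^p\le C(N-k)/N$. Together with
$b>1/2$ this yields
\begin{equation}
\E\, m_kw_k^u\le Cz_k^{b+\theta bu}/N\quad(0\le u\le1),\qquad
\sum_k\E\, m_k^2\le CN^{-2\gamma}.
\label{M2}
\end{equation}
Summing $\P(S_t=v)\le C(t/v)^a/t$ against $z_t^\gamma$ over $t>v$, and adding
the term $t=v$, gives
\begin{equation}
\E\Lambda_v\le Cz_v^a\quad(\beta>1),\qquad
\E\Lambda_v\le Cz_v^\gamma\ln N\quad(\beta\le1).
\label{M3}
\end{equation}
We also need
\begin{equation}
\E g_v^\lambda\le C\qquad(1\le\lambda<\beta).
\label{M4}
\end{equation}
To see this, let $\omega$ now be $\alpha$ plus the out-degree of $v$ just before
step $t>v$. The event $S_t=v$ has probability $a\omega/(t-1)$ and makes $f_{-1}$
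equal to $1/\omega$. From then on the multiplication rule applies with $p=-1$.
Thus $\E[D_v^{-1};S_t=v]\le Cz_t^{-a}/t$, and similarly
$\E[D_v^{-1};S_v=v]\le Cz_v^{-a}$. Equation (\ref{M4}) follows because
$g_v^\lambda\le D_v^{-1}\sum_{t\in O_v}z_t^{\gamma\lambda}$ and $\gamma\lambda<a$.

Let $R_n=\sum_{k\le n}q_k-n+1$, which is the number of links $t>n$ with
$T_t\le n$. Put $\eta=\gamma/3$ and $\ell_0=N^{2/5}$. We call an environment
\emph{good} if it has the following properties with a constant $K$.
\begin{itemize}
\item[(i)] $h\le K$, $q_h\ge N^b/K$, $D_h\ge N^a/K$, and
$\max_km_k\le KN^{-\gamma}$. In particular $\max_kq_k\le KN^b$.
\item[(ii)] $K^{-1}Nz_n^{-\gamma}\le R_n\le KNz_n^{-\gamma}$ for all $n\le N/2$.
\item[(iii)] $\sum_{n\le k<2n}m_kw_k\le Kz_n^\kappa$ whenever $n\le N$ is a power
of two.
\item[(iv)] $\max_vD_v\le N^{a+\eta}$, and $q_k=0$ for $k>N-\ell_0$. For
$\ell_0\le\ell<N/2$, at most $\ell N^{-2\eta}$ of the last $\ell$ links leave any
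one node, and $R_{N-\ell}-q_{N-\ell}\ge\ell/3$.
\end{itemize}

For any $\varepsilon>0$ and large enough $K$, the environment is good with
probability at least $1-\varepsilon$. For (i), high moments in (\ref{M1}) show
that, for any $\delta>0$ and large $k_0$, it is unlikely that some $k>k_0$ has
$q_k\ge\delta N^b$ or $D_k\ge\delta N^a$. Negative moments bound the degrees of
each fixed node from below, and (\ref{M2}) bounds $\max m_k$.

For (ii), we have
$\E R_n=(1+\alpha)n[\prod_{t=n}^{N-1}(1+b/t)-1]\asymp N^bn^\gamma$, while
nonpositive correlation gives $\operatorname{Var}R_n\le CN^{2b}$. So $R_n$ is
within a factor two of its mean except with probability $Cn^{-2\gamma}$. This is
summable along a geometric sequence of ratio close to one. Intermediate $n$ are
covered by $R_{n+1}\ge R_n-1$, and bounded $n$ by (\ref{M1}).

For (iii) with $n\le N/4$, bound $m_kw_k$ by $C/N$ times the final value of
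$f_{1+\theta}(\omega)$ at $k$. The resulting sum has mean at most $Cz_n^\kappa$
and variance at most $Cz_n^{2\kappa}/n$, so the failure probabilities
$C/(K^2n)$ are summable. Markov's inequality handles the last two blocks.

Finally, (iv) holds whp. Its first two parts follow from high moments and from
$\sum_{k>N-\ell_0}\E q_k\le C\ell_0^2/N$. The others follow from Chernoff's
bounds. Indeed, while out-degrees are at most $N^{a+\eta}$, a link $t>N/2$ leaves
a given $v<t$ with conditional probability at most
$CN^{a+\eta-1}=o(N^{-2\eta})$. It enters a node $k\le N/2$ with conditional
probability at least $\lfloor N/2\rfloor/N$, and each such link among the last
$\ell$ is counted in $R_{N-\ell}-q_{N-\ell}$.

We may add finitely many further requirements to the definition of ``good''.
Besides properties that hold whp, these will be \emph{first-moment bounds}. If a
nonnegative function $Y$ of the environment has $\E Y\le Cy$, we may require
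$Y\le Ky$. For a family with $\E Y_x\le Cy_x$, $x=1,2,4,\dots$, we may require
$Y_x\le Ky_x\ln^2(2x)$ for all these $x$. Both follow from Markov's inequality.
In computing the means we use the independence of in-degrees and sources. From
now on we condition on a good environment, and $c,C$ may depend on $K$.

We now reveal the targets one at a time. Call a set $F$ of links \emph{sparse} if
$|F|\le N^{1/3}$ or if $F$ lies in the union of at most $N^\eta$ sets $O_v$. By
(iv), a sparse set has $o(N^b)$ elements and contains $o(\ell)$ of the last
$\ell$ links, uniformly for $\ell_0\le\ell<N/2$. Suppose the targets of a sparse
set $F$ are known. Let $q'_k$ be the number of incoming links of $k$ that are not
in $F$; we call these its \emph{free slots}. For $t\notin F$ and $k<t$, we claim
that the conditional probability $p(t,k)$ of $T_t=k$ satisfies
\begin{equation}
p(t,k)\le Cz_t^\gamma m_k,\qquad\text{and}\qquad
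p(t,k)\ge c\,z_t^\gamma q'_k/N\quad\text{if }k\le N/2 .
\label{kernel}
\end{equation}

By (\ref{rule}), the probability of a target sequence with $T_t<t$ depends only
on the final in-degrees, a known feature of preferential attachment
\cite{uniform}. The unrevealed links are therefore matched to the free slots
uniformly, subject to $T_t<t$. Let them choose in increasing order, each link $u$
taking a uniformly random unused slot at a node below $u$. Link $u$ has
$R'_{u-1}$ options, where $R'_n$ is $R_n$ minus the number of links of $F$ counted
in it. This number does not depend on earlier choices, so the procedure generates
the uniform matching, and
\begin{equation}
p(t,k)=\frac{q'_k}{R'_{t-1}}\prod_{k<u<t,\ u\notin F}
\Bigl(1-\frac1{R'_{u-1}}\Bigr).
\label{exact}
\end{equation}
By (ii) and sparseness, $R'_n\asymp Nz_n^{-\gamma}$ for $n\le N/2$, and so
$\sum_{n\le N/2}1/R'_n\le C$. This proves (\ref{kernel}) for $t-1\le N/2$. For
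later $t$, use (\ref{exact}) to define $p(u,k)$ for all $k<u\le t$. Since
$R'_u=R'_{u-1}-\mathbf 1_{u\notin F}+q'_u$, we get
$p(u+1,k)=(1-q'_u/R'_u)\,p(u,k)$. For $u>N/2$, property (iv) gives either $q_u=0$
or $R'_u-q'_u\ge(N-u)/4$. The factor $1-q'_u/R'_u$ thus lies in $[e^{-4m_u},1]$,
and $\sum_{u>N/2}m_u\le C$ by (iii). This proves both bounds for $k\le N/2$. For
$k>N/2$ we have $p(t,k)\le q'_k/R'_k\le4m_k$, which completes the proof of
(\ref{kernel}).

Equation (\ref{kernel}) remains valid when $F$ is chosen adaptively, on the basis
of revealed targets and independent randomness. In particular we can follow the
walk by revealing the targets of $O_v$ when it first leaves $v$, because the
weights are already known. A node is \emph{new} if none of its outgoing links has
been revealed.

We turn to Theorem 1, where $\kappa>0$. The main step shows that the walker
climbs about as fast as the graph allows. Suppose that it is at a new node $v$,
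has made fewer than $N^\eta-1$ moves, and $x=\Lambda_v$ is at least a large
constant $x_0$. Put $L=\ln x$ and $y=\min\{N,(x/L)^{1/\gamma}\}$, so that
$\ln y\asymp L$. We claim that for a constant $A=A(\alpha,\theta)$ the next node
$X$ satisfies
\begin{equation}
\P\bigl(D_X\ge y^a/L^A\bigr)\ge1-C/L .
\label{climb}
\end{equation}

Call $k$ heavy if $q_k\ge y^b/L$, and let $n=\lfloor N/y\rfloor$. Suppose first
that all links of $v$ are later than $n$, as is the case when $y=N$. By (ii), the
heavy nodes $k\le n$ retain at least $R_n-ny^b/L-o(N^b)\ge cNy^{-\gamma}$ free
slots. By (\ref{kernel}), the conditional probabilities that the links of $v$ hit
them add up to at least $cxy^{-\gamma}\ge cL$, and Chernoff's bound applies.
Suppose instead that $v$ has a link $t\le n$. Then $xy^{-\gamma}=L$, and this
link misses the heavy nodes with probability at most
$Cz_t^\gamma\,t\,y^b/(LN)=C(y/z_t)^b/L\le C/L$. In both cases, with probability
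at least $1-C/L$, at least $xy^{-\gamma}/L$ links of $v$ have heavy targets, and
then
\begin{equation}
Z:=\sum_{t\in O_v}w_{T_t}\ \ge\ Z_0:=x\,y^\kappa L^{-1-\theta}.
\end{equation}
The upper bound in (\ref{kernel}) gives, for every $k$,
\begin{equation}
\P(X=k,\ Z\ge Z_0)\le Cx\,m_k\min\{1,w_k/Z_0\}\le Cy^\gamma L^{1+\theta}m_k .
\label{pick}
\end{equation}
The last inequality uses $x=y^\gamma L$ if $y<N$, and $w_k\le CN^{\theta b}$ if
$y=N$.

Let $B=(2+\theta)/\kappa$. By (iii) and the first inequality in (\ref{pick}), the
nodes $k>NL^B/y$ contribute in total at most $Cx(y/L^B)^\kappa/Z_0=C/L$. For the
older nodes put $s=\alpha/2$. Equations (\ref{M1}) and (\ref{M2}) give the
first-moment bound
\begin{equation}
\sum_{k\le N/z}m_k(\alpha+D_k)^{-s}\le Cz^{-\gamma-as}\ln^2(2z)\qquad(z\ge1),
\label{poor}
\end{equation}
extended from powers of two by monotonicity. Take $z=y/L^B$. The sum of $m_k$
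over nodes $k\le N/z$ with $D_k<y^a/L^A$ is then at most
$Cy^{-\gamma}L^{B(\gamma+as)+2-As}$. By (\ref{pick}) these nodes also contribute
at most $C/L$ if $A$ is large. This proves (\ref{climb}).

Call the nodes with $D_v\ge N^{b/2}$ the \emph{core}, and note that
$\gamma<b/2<a$. Apply (\ref{climb}) repeatedly, starting at the first visited
node with $\Lambda\ge x_0$. A successful step with $y=N$ enters the core. Until
the core is entered, the successive values $L_j$ of $\ln\Lambda$ obey
\begin{equation}
L_{j+1}\ge\beta L_j-(A+\beta)\ln L_j .
\end{equation}
For large $x_0$ they grow at least geometrically. This guarantees that each node
is new, that the failure probabilities add up to at most $C/\ln x_0$, and that
$\sum_j(\ln L_j)/L_j$ is small. The last fact gives $L_j\ge\beta^jL_0/2$. Since
$L_j\le2\ln N$, the climb reaches the core within $\ln\ln N/\ln\beta+1$ steps,
except with probability $C/\ln x_0$.

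Before the climb, the walker either stops or finds a node with $\Lambda\ge x_0$
in a bounded time. A new node with $0<\Lambda_v<x_0$ has fewer than $x_0$ links,
all later than $Nx_0^{-1/\gamma}$. Take a large constant $z>x_0^{1/\gamma}$. By
(ii) and (\ref{poor}), the nodes $k\le N/z$ with $D_k\ge x_0$ have at least
$cNz^{-\gamma}$ free slots. By (\ref{kernel}), all links of $v$ enter such nodes
with probability at least some $c'=c'(K,x_0)>0$. The probability of revisiting a
node in the first $j$ steps of this stage is at most $Cj^2x_0\max_km_k=o(1)$ for
fixed $j$. So the stage lasts more than $j$ steps with probability at most
$(1-c')^j+o(1)$.

It remains to cross the core. Whp it contains all nodes $k\le N^\delta$, for a
small $\delta>0$, since by (\ref{M1}) the expected number of exceptions is at
most $CN^{\delta+s(b/2-a+a\delta)}=o(1)$. Fix a core node $v$ and reveal only
$O_v$. Links $t\le h$ contribute at most $KN^\gamma=o(\Lambda_v)$ to $\Lambda_v$.
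By (\ref{kernel}), (i) and (iii), the conditional means of the link weights add
up to at least $c\Lambda_vN^\kappa$ for links into $h$, to at most
$C\Lambda_vN^\kappa$ for all links, and to at most
$C\Lambda_vN^{(1-\delta)\kappa}$ for links leaving the core. Each weight is at
most $CN^{\theta b}$. For small $\delta$ all three bounds exceed this by a power
of $N$, because $\Lambda_vN^{-\gamma}\ge N^{b/2-\gamma}$.

Chernoff's bounds and a union bound over $v$ now show that whp every core node
sends the walker to $h$ with probability at least $c$, and out of the core with
probability at most $CN^{-\delta\kappa}$. On such a graph, a walker in the core
misses $h$ for $j$ steps with probability at most $(1-c)^j+CjN^{-\delta\kappa}$.
Choosing $K$, then $x_0$, then $J$, we obtain the upper bound in (\ref{main}).
Since $h$ is in the core, a walker at $h$ whp survives $N^{\delta\kappa/2}$
further steps. Whp at least $\alpha N/2$ nodes have a link from their birth step,
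so in a good environment $H<\infty$ has probability at least
$(\alpha/2)c'(1-C/\ln x_0)-o(1)$. On the other hand, (\ref{rule}) shows that each
node $k\ge N/2$ is a dead end with probability bounded away from zero.

For the lower bound in (\ref{main}), let $\Lambda^{(j)}$ be the sum of
$\Lambda_v$ over the nodes at distance $j$ from $X_0$. Splitting the sum at
$z_k=x^{1/a}$ and using (\ref{M2}) and (\ref{M3}), we get the first-moment bound
\begin{equation}
\sum_km_k\min\{1,\Lambda_k/x\}\le Cx^{-1/\beta}\ln^2(2x)\qquad(x\ge1).
\end{equation}
Similarly $N^{-1}\sum_k\Lambda_k\le C$, so $\P(\Lambda^{(0)}>x_0)\le C/x_0$.
Define $x_{j+1}=(x_j\ln^3x_j)^\beta$ and explore the graph breadth first. If
$\Lambda^{(i)}\le x_i\le N^{1/4}$ for all $i\le j$, the links leaving these nodes
form a sparse set. By (\ref{kernel}), the conditional probability that
$\Lambda^{(j+1)}>x_{j+1}$ is then at most
\begin{equation}
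Cx_j\sum_km_k\min\{1,\Lambda_k/x_{j+1}\}\le C/\ln x_j .
\label{bfs}
\end{equation}
These probabilities add up to at most $C/\ln x_0$. Moreover $\beta^{-j}\ln x_j$
is bounded in $j$, and $\Lambda_h\ge N^a/K>N^{1/4}$. Hence, except with
probability $C/\ln x_0$, the hub is at distance at least
$\ln\ln N/\ln\beta-O(1)$. Theorem 1 is proved.

The same exploration proves Theorem 3. For $\beta\le1$ the first-moment bounds
are $\sum_km_k\Lambda_k\le C\ln^2N$ and $N^{-1}\sum_k\Lambda_k\le C\ln N$. With
$x_j=(\ln N)^{4(j+1)}$, both $\P(\Lambda^{(0)}>x_0)$ and the left side of
(\ref{bfs}) are at most $C/\ln^2N$. So whp $\Lambda^{(j)}\le x_j<\Lambda_h$ as
long as $x_j\le N^{a/2}$. The revealed set stays sparse because now $a\le1/3$.

Next we prove Theorem 2. Put $r=\theta b/a<1$, so that
$\chi=(\gamma-\theta b)/(1-r)\le\gamma$. By (iii), $W=\sum_km_kw_k$ is at most
$C$ for $\theta<\alpha$ and at most $C\ln N$ for $\theta=\alpha$. Let $v$ be a
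new node with $D_v\ge1$ such that $F\cup O_v$ is sparse. The next node $X$
satisfies
\begin{align}
\P(X=k)&\le C\,\Phi_u(v)\,m_kw_k^u,\qquad \Phi_u(v):=g_vD_v^{1-u},
&&0\le u\le1,\label{up}\\
\P(X=k)&\ge c\,\frac{q'_k}{N}\,\frac{w_k}{w_k+\Lambda_vW}
\sum_{t\in O_v,\ t>k}z_t^\gamma, &&k\le N/2 .\label{low}
\end{align}
For (\ref{up}), note that $Z\ge\alpha^\theta D_v$, so a given link into $k$ is
chosen with probability at most $C\min\{1,w_k/D_v\}\le C(w_k/D_v)^u$. For
(\ref{low}), condition on $T_t=k$. The other links then have mean total weight at
most $C\Lambda_vW$ by (\ref{kernel}), and we apply Jensen's inequality to
$w_k/Z$.

The upper bound on $\pi_N$ is trivial at $\theta=\alpha$, so let $\theta<\alpha$.
Let $\sigma$ be the first time the walker is at a dead end, at $h$, or at a node
visited before. Put $j_*=\lceil\ln^3N\rceil$. We first show that
\begin{equation}
\P(\sigma>j_*)=o(1/N).
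\label{life}
\end{equation}
Fix $\lambda\in(1,\beta)$. Since $b+\theta b<1$, Eqs.~(\ref{M2}) and (\ref{M4})
give the first-moment bounds $\sum_km_kw_kg_k^\lambda\le C$ and
$N^{-1}\sum_kg_k\le C$. By (\ref{up}) with $u=1$, on $\{\sigma>j\}$ the
conditional mean of $g_{X_{j+1}}^\lambda$ is at most $Cg_{X_j}$. Jensen's
inequality shows that $e_j=\E[g_{X_j};\sigma>j]$ obeys
$e_{j+1}\le Ce_j^{1/\lambda}$. Hence $e_j\le C$ for $j\le j_*$.

The same recursion holds conditionally on any history, and always $g\le N$. So
after $\lceil\ln N\rceil$ further steps the conditional mean is below a constant
$C_1\ge1$. With probability at least $1/2$, either $\sigma$ has then occurred or
the walker is at a new node with $g_v\le2C_1$. At least half of the links of such
a node have $t\ge\delta N$, where now $\delta=(4C_1)^{-1/\gamma}$.

Whp the dead ends $k<\delta N$ have at least $cN$ incoming links. To see this,
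consider the events $\{D_k=0,\ q_k\ge1\}$ for $\delta N/2\le k<\delta N$ in the
unconditioned model. Their probabilities are bounded away from zero. The events
$\{D_k=0\}$ are pairwise nonpositively correlated, by (\ref{rule}) and
$1-x-x'\le(1-x)(1-x')$. So are the events $\{q_k=0\}$, and hence their
complements. The two families are independent, and Chebyshev's inequality gives
the assertion. By (\ref{low}), the next move therefore enters a dead end with
probability at least $cD_v/\Lambda_v\ge c/(2C_1)$. Each block of
$\lceil\ln N\rceil+1$ steps thus contains $\sigma$ with conditional probability
bounded away from zero, and (\ref{life}) follows.

Now define $u_0=1$, $\chi_i=\gamma-\theta bu_i$ and $u_{i+1}=1-\chi_i/a\in[0,1]$.
Then $\chi_{i+1}=\gamma-\theta b+r\chi_i$, so $\chi_i\to\chi$. H\"older's
inequality with (\ref{M1}) and (\ref{M4}) gives
$\E\Phi_u(k)\le Cz_k^{a(1-u)}$. As $b+\theta bu_i+a(1-u_{i+1})=1$, for any fixed
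number of indices $i$ we have the first-moment bounds
\begin{equation}
\sum_km_kw_k^{u_i}\Phi_{u_{i+1}}(k)\le C\ln N,\qquad
\frac1N\sum_k\Phi_{u_i}(k)\le C .
\end{equation}
Starting from $e_j\le C$, induction on $i$ with (\ref{up}) gives
$\E[\Phi_{u_i}(X_j);\sigma>j]\le C(\ln N)^i$ for all $j\le j_*$. By (i),
$m_kw_k^{u_i}\le CN^{-\chi_i}$ for every $k$. A walk that reaches $h$ either
starts there, or has $\sigma>j_*$, or enters $h$ or an earlier node at time
$\sigma\le j_*$. Summing (\ref{up}) over these times and nodes,
\begin{equation}
\P(H<\infty)\le C(\ln N)^{i+6}N^{-\chi_i}.
\end{equation}
Since $i$ is arbitrary, Markov's inequality gives $\pi_N\le N^{-\chi+o(1)}$ in
probability.

For the matching lower bound we send many independent walkers through a sequence
of layers. Fix $\rho>r$ close to $r$, then a large integer $I$, then a small
$\xi>0$. Put
\begin{equation}
\chi'=\frac{\gamma-\theta b}{1-\rho}<a,\qquad y_i=N^{\rho^i},\qquad
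n_i=\bigl\lfloor N^{\chi'(1-\rho^i)+i\xi}\bigr\rfloor\qquad(0\le i\le I).
\end{equation}
Let $V_0=\{h\}$. For $i\ge1$ let $V_i$ consist of the nodes
$k\in[N/y_i,2N/y_i]$ with $q_k\ge y_i^b/\ln N$ and
$y_i^a/\ln N\le D_k\le\Lambda_k\le y_i^a\ln N$. By (\ref{M1}) and (\ref{M3}) each
node of the interval fails these conditions with probability $o(1)$. So whp
$|V_i|\ge N/(2y_i)$, which exceeds $n_i$ by a power of $N$. Launch
$n=\lceil n_Iy_IN^\xi\rceil$ walkers. Whp $n_I$ of them start at distinct nodes
of $V_I$.

Suppose that $n_i$ walkers occupy distinct new nodes of $V_i$. Move them one by
one until $n_{i-1}$ distinct nodes of $V_{i-1}$ are occupied, keep one walker on
each of these, and discard the rest. In the whole procedure we reveal at most
\begin{equation}
\sum_{i=1}^In_iy_i^a\ln N\le N^{\gamma+a(\rho-r)+I\xi+o(1)}\le N^{1/3}
\end{equation}
links, because $\gamma<1/3$. Thus (\ref{low}) applies throughout. The unoccupied
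nodes of $V_{i-1}$ have at least $N^{1-o(1)}y_{i-1}^{-\gamma}$ free slots, and they
are older than every link leaving $V_i$. Their weights are at least
$N^{-o(1)}y_{i-1}^{\theta b}$, and $y_{i-1}^{\theta b}\le y_i^a$. By (\ref{low}),
each walker enters one of them with conditional probability at least
$N^{-o(1)}y_{i-1}^{\theta b-\gamma}$. Multiplied by $n_i$ this is
$N^{\xi-o(1)}n_{i-1}$, so the stage succeeds whp by Chernoff's bound.

Since $n_0=1$, some walker whp reaches $h$. The probability of this event is at
most $\E\min\{1,n\pi_N\}$, so whp $\pi_N\ge1/(2n)$. Finally
$n\le N^{\chi'+\rho^I+(I+2)\xi}$, and this exponent can be made arbitrarily close
to $\chi$. Theorem 2 is proved.

For message passing, the theorems quantify the gain observed in
Ref.~\cite{source}. At $\alpha=1/4$, the value simulated there, one adaptive
walker reaches the dominant promoter with probability bounded away from zero, in
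$\ln\ln N/\ln3+O(1)$ moves. To have the same chance one must launch
$N^{1/5+o(1)}$ naive walkers. Any exponent $\theta>1/4$ already gives the optimal
time, and neither a stronger bias nor global knowledge of the graph saves more
than a bounded number of moves.

Two further consequences concern the way such walks are modeled. First,
replacing the normalization $Z$ by its mean, as in the mean-field theory of
undirected biased walks \cite{FF}, would suggest
$\pi_N\approx q_h^{1+\theta}/N\approx N^{-(\alpha-\theta)/(1+\alpha)}$ for
$\theta<\alpha$. The true exponent (\ref{chi}) is larger by the factor
$(1-\alpha)/(1-\alpha-\theta)$. The weight of the hub is fully used only at nodes
of very large out-degree, and those must be reached first. Second, the survival
probability of the adaptive walk stays bounded away from zero up to a power of
$N$. The nearly exponential decay fitted in Ref.~\cite{source} therefore cannot
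describe large graphs with fixed links \cite{note}.

In summary, for $\beta>1$ a local preference with $\theta>\alpha$ takes a
surviving walker to the hubs in the shortest possible time, up to a bounded
number of steps. A weaker preference, $\theta<\alpha$, costs a power of $N$ with
the exponent (\ref{chi}). For $\beta\le1$ we have proved only a lower bound, valid
for every strategy. The exact access time in that range, and the corrections to
$\pi_N=N^{-o(1)}$ at $\theta=\alpha$, remain open.

\begin{thebibliography}{99}
\bibitem{note} Note 22 of Ref.~\cite{followup} says that its simulations of large
graphs keep the degrees and redraw the links, whereas here the links are fixed.
Also, Ref.~\cite{source} averages access times by rank difference at one value of
$N$, whereas $H$ is a first-passage time studied as $N\to\infty$. We do not
derive the exponents fitted there.
\end{thebibliography}

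\end{document}
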